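\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\qg}{\mathfrak{q}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\cg}{\mathfrak{c}}
\newcommand{\og}{\mathfrak{o}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
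\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Fr}{Fr}

\title[Tsfasman--Vl\u adu\c t invariants]{A short proof of Lebacque's theorem on Tsfasman--Vl\u adu\c t invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lebacque constructed infinite global fields in which finitely many given Tsfasman--Vl\u adu\c t invariants are positive and others vanish, with an effective bound on the deficiency. We give a short proof of his theorem, for number fields and function fields together, with better bounds. The arithmetic input is class field theory and the effective Chebotarev theorem. Schmidt's $K(\pi,1)$ theorem and the theory of mild groups are replaced by an explicit choice of ramified places and a substitution in noncommutative power series.
\end{abstract}

\maketitle

Ihara \cite{Ih} showed that the places which split completely in an infinite unramified extension of a global field satisfy a strong quantitative restriction. For curves over a finite field, its counterpart is the Drinfeld--Vl\u adu\c t bound \cite{DV}. Tsfasman and Vl\u adu\c t \cite{TV} unified the two by attaching to an infinite global field a family of invariants $\phi_q$, which count its places of norm $q$ relative to the genus. Which patterns of invariants occur is largely unknown.

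Golod--Shafarevich towers make prescribed invariants positive, even infinitely many of them \cite{HMR}. To make an invariant vanish one needs an infinite local degree at a given place, and counting generators and relations does not provide this. Labute's mild groups \cite{La} do provide it, and Lebacque used them for this purpose in \cite{Le1}. In \cite{Le2} he obtained positivity and vanishing simultaneously. That proof rests on Schmidt's theorem on the \'etale cohomology of marked arithmetic curves \cite{Sc}, whose construction it makes effective, and on an iterated Grunwald--Wang argument involving class number estimates. Criteria for mildness and their arithmetic applications have since been developed in \cite{Fo,HM,Ef,FHL}, but we know of no other proof of Lebacque's theorem. Here we give a direct one.

\section{Tsfasman--Vl\u adu\c t invariants}

\subsection{Notation}

We follow \cite{Le2}. The base field $\QQ$ is $\Q$ in the number field case (NF) and $\F_r(t)$ in the function field case (FF). Extensions are separable. Logarithms are natural in case (NF) and to base $r$ in case (FF), and $\log^+x=\log\max(x,1)$. For a finite extension $K/\QQ$ and a finite set $R$ of finite places, we write:

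\begin{center}
\begin{tabular}{ll}
$\delta_\Q,\ \delta_\F$ & $1,0$ in case (NF) and $0,1$ in case (FF),\\
$n_K$ & the degree $[K:\QQ]$,\\
$g_K$ & $\log\sqrt{|\mathrm{disc}\,K|}$ (NF), the genus (FF),\\
$g_K^*$ & $g_K-\delta_\F$,\\
$\N v,\ U_v$ & the norm of a finite place $v$ and its local unit group,\\
$R_K$ & the set of places of $K$ above $R$,\\
$\pi(R),\ \pi'(R)$ & $\sum_{v\in R}\log\N v$ and $\log^+\pi(R)$,\\
$\Phi_{\pg,q}(K)$ & the number of places of $K$ of norm $q$ above $\pg$.
\end{tabular}
\end{center}

\noindent
If a Galois character $\chi$ is unramified at $v$, then $\chi(v)$ is its value on the Frobenius. We say that $\chi$ is \emph{trivial at $v$} if it kills the decomposition group. The Frattini subgroup of a pro-$\ell$ group $G$ is denoted by $\Fr(G)$.

Constants implied by $\ll$ are absolute and effective; in particular they do not depend on $r$. A statement marked (GRH) assumes the Riemann hypothesis for Dedekind zeta functions in case (NF), and is unconditional in case (FF).

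\subsection{The invariants and the main theorem}

An infinite global field $\KK$ is the union of an infinite tower of finite extensions $K/\QQ$ with genus tending to infinity, all having constant field $\F_r$ in case (FF). Along the tower, the limits
$$\phi_{\pg,q}=\lim\frac{\Phi_{\pg,q}(K)}{g_K},\qquad \phi_\infty=\lim\frac{n_K}{g_K}$$
exist, are finite, and depend only on $\KK$ (see \cite{TV,Le2}). Put $\phi_q=\sum_\pg\phi_{\pg,q}$, and define $\phi_\R$ in the same way by counting real places. The support $\Supp(\KK)$ consists of the $\pg$ for which some $\phi_{\pg,q}$ is nonzero.

Our number fields will be totally real. For these, and for function fields, the deficiency is
$$\delta(\KK)=1-\sum_q\frac{\phi_q\log q}{q^\alpha-1}-\delta_\Q\,\beta\,\phi_\R .$$
Here $\alpha=\frac12$ and $\beta=\log\sqrt{8\pi}+\frac\pi4+\frac\gamma2$ under (GRH), where $\gamma$ is Euler's constant. For number fields without (GRH), $\alpha=1$ and $\beta=\log(2\sqrt\pi)+\frac\gamma2$. The basic inequality of \cite{TV} says that $\delta(\KK)\ge0$.

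\begin{main}\label{main}
Let $P=\{\pg_1,\dots,\pg_n\}$ and $I$ be disjoint finite sets of finite places of $\QQ$. For each $i$, let $d_{i,1},\dots,d_{i,n_i}$ be distinct positive integers, and put $N=\lcm(n_i)_i\,\lcm(d_{i,j})_{i,j}$. There is an infinite global field $\KK$, totally real in case \textup{(NF)}, with the following properties.
\begin{enumerate}
\item $I\cap\Supp(\KK)=\emptyset$.
\item $\phi_{\pg_i,\N\pg_i^{d_{i,j}}}=\dfrac{\phi_\infty}{n_id_{i,j}}>0$ for all $i,j$.
\item $\phi_\R=\phi_\infty$ in case \textup{(NF)}.
\item There are functions $f(P,N)$ and $g(P,I)$ such that
$$\delta(\KK)\le1-\frac{h(P,n_i,d_{i,j})}{f(P,N)+g(P,I)}.$$
Under \textup{(GRH)} one can take
\begin{align*}
h&=\sum_{i=1}^n\frac{\log\N\pg_i}{n_i}\sum_{j=1}^{n_i}\frac1{\N\pg_i^{d_{i,j}/2}-1}+\delta_\Q\Big(\log8\pi+\frac\pi4+\frac\gamma2\Big),\\
g&\ll|P|\big(|P|+\pi'(P)\big)+|I|+\pi'(I)+1,
\end{align*}
and, provided that $N$ is prime to $r$ in case \textup{(FF)},
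$$f\ll(1+|P|)\log N+\pi'(P)+\delta_\F N^2 .$$
\end{enumerate}
\end{main}

The value of $h$ without (GRH) is given in Section \ref{sec:proof}. Theorem \ref{main} contains \cite[Th\'eor\`eme A]{Le2}. There the bound for $f$ has an extra factor $a^{\Omega(N)}$, where $a>1$ and $\Omega(N)$ counts the prime factors of $N$ with multiplicity, and the bound for $g$ has additional terms.

We keep Lebacque's outline. The field $\KK$ is the compositum of a finite extension $L$, which has the required residue degrees above $P$, and a tame pro-$\ell$ extension in which $P$ splits completely and $I$ is inert in the first layer. Both constructions become shorter.

For $L$, we need only control $g_L/n_L$, so we may use characters of unrestricted order. Such characters extend from a subgroup to the whole id\`ele class group. The class group therefore plays no role, and $L$ is reached in two cyclic steps.

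For the tower, we choose the ramified places so that the Galois group has generators $x_1,x_2,y_1,\dots,y_d$ and exactly one relation for each pair $(x_i,y_j)$, saying that this pair commutes up to higher order terms. A few lines then show that every element outside the Frattini subgroup has infinite order, which is all that the theorem requires.

The ingredients have classical sources. Proposition \ref{char} is a variant of the governing field method of Gras and Munnier \cite[V.2]{Gr}; for other effective forms of Grunwald--Wang, see \cite{Wa}. Lemma \ref{words} is a direct proof of a consequence of Anick's criterion \cite{An,Fo}, and its mechanism is the case without overlaps of the diamond lemma \cite{Be}. The idea of prescribing linking numbers to obtain a bipartite system of relations is due to Labute \cite{La}, and splitting conditions were added by Schmidt \cite{Sc}. The closest recent work is that of Feuerpfeil, Hamza and Lim \cite{FHL}, who realize general linking data over number fields and use bipartite graphs to prove mildness. Lemma \ref{pres} is a form of Koch's presentation \cite[Ch.~11]{Ko}, which we prove by the twisting argument of Scholz and Reichardt \cite[\S2.1]{Se2}. Our contribution is the configuration \eqref{link} and the reduction of the whole theorem to these few steps, all of which are proved below.

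Section \ref{sec:L} constructs $L$ and Section \ref{sec:tower} constructs the tower. They are combined in Section \ref{sec:proof}, and Section \ref{sec:ex} records two special cases.

\section{Construction of a global field with places of prescribed norms}\label{sec:L}

\subsection{The Chebotarev density theorem}

\begin{theo}\label{cheb}
Let $M/\QQ$ be a finite Galois extension, unramified at the finite places outside a finite set $R$. In case \textup{(FF)}, suppose that it is tame, with constant field $\F_{r^\kappa}$. Then every element of $\Gal(M/\QQ)$ is the Frobenius of a place of $M$ above some $\sg\notin R$, and one can take
$$\textup{(GRH)}\qquad\log\N\sg\ll1+\log n_M+\pi'(R)+\delta_\F\,\kappa .$$
\end{theo}

In case (NF), this follows from Serre's form $\N\sg\ll n_M^2(\log n_M+\pi(R))^2$ of the Lagarias--Odlyzko bound \cite[\S2.5, Th\'eor\`eme 6]{Se1}.

In case (FF), put $b=n_M/\kappa$. By \cite[Proposition 6.4.8]{FJ}, for each $d$ in the appropriate class modulo $\kappa$, a conjugacy class $C$ is the Frobenius class of at least
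$$\frac{|C|}{db}\big(r^d-6(b+g_M)r^{d/2}\big)$$
unramified places of degree $d$. The Hurwitz formula gives $g_M\le b\,\pi(R)$. The count therefore exceeds $|R|$ as soon as $r^{d/2}\ge12b(1+\pi(R))$, which gives the stated bound.

\subsection{A genus bound}

Let $K/k$ be a tame extension, unramified at the finite places outside $\Sigma$, with no constant field extension. The different has exponent $e-1$ at a place of ramification index $e$. Hence
\begin{equation}\label{genus}
\frac{g_K^*}{n_K}\le\frac{g_k^*}{n_k}+\frac{\pi(\Sigma)}{2n_k}.
\end{equation}

\subsection{Characters with prescribed Frobenius values}

Let $k/\QQ$ be a finite tame Galois extension, totally real (NF) or with constant field $\F_r$ (FF). Let $R$ be a finite set of finite places of $\QQ$ which contains the places ramified in $k$ and is nonempty in case (FF). Let $m\ge1$ be an integer, prime to $r$ in case (FF). Put
$$e=2m\quad\text{(NF)},\qquad e=m\quad\text{(FF)},\qquad M=k\big(\mu_e,\sqrt[e]{E}\big),$$
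where $E$ is the group of $R_k$-units of $k$. Let $R^+$ be $R$ together with, in case (NF), the primes dividing $e$. Then $M/\QQ$ is Galois, unramified at the finite places outside $R^+$, and tame in case (FF). Since $E$ is generated by $n_k(1+|R|)$ elements, we have
\begin{equation}\label{size}
\log n_M+\pi'(R^+)\ll n_k(1+|R|)\log2m+\pi'(R).
\end{equation}

\begin{prop}\label{char}
For each $w\in R_k$, let $z_w\in\Q/\Z$ satisfy $mz_w=0$. There is an element $\varphi\in\Gal(M/k(\mu_e))$ with the following property. Suppose that $\varphi$ is the Frobenius over $\QQ$ of a place of $M$ above $\sg\notin R^+$, and let $\Sg$ be the place of $k$ below it. Then $\N\Sg=\N\sg\equiv1\pmod e$, and there is a character $\chi:\Gal(k^{\mathrm{sep}}/k)\to\Q/\Z$ such that:
\begin{enumerate}
\item $\chi$ is trivial at the real places and unramified outside $\Sg$;
\item $\chi$ has ramification index $e$ at $\Sg$, and is therefore tame;
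\item $\chi(w)=z_w$ for all $w\in R_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H$ be the group of id\`eles of $k$ that are units at all finite places outside $R_k$. Then $H\cap k^\times=E$, and $H/E$ is an open subgroup of finite index in the id\`ele class group. Identify $\mu_e$ with $\frac1e\Z/\Z$, and define
$$\lambda:H\to\mu_e,\qquad\lambda(x)=\sum_{w\in R_k}\ord_w(x_w)\,z_w .$$

We claim that $\lambda(u)=0$ if $u\in E$ is of the form $y^e$ with $y\in k(\mu_e)$. It suffices to show that $m$ divides each $\ord_w(u)$. In case (FF) this holds because $k(\mu_e)/k$ is unramified. In case (NF) we use a standard argument. Complex conjugation commutes with $\Gal(k(\mu_e)/k)$, and each element of this group multiplies $y$ by a root of unity. So $y\bar y\in k$, and $u^2=(y\bar y)^{2m}$ proves the claim.

By Kummer theory, there is thus $\varphi\in\Gal(M/k(\mu_e))$ with $\varphi(\sqrt[e]u)/\sqrt[e]u=\lambda(u)$ for all $u\in E$. Take $\sg$ and $\Sg$ as in the statement. Since $\varphi$ fixes $k(\mu_e)$, we have $\N\Sg=\N\sg\equiv1\pmod e$. The $e$-th power residue symbol at the chosen place of $M$ is a surjection $\eta:U_\Sg\to\mu_e$, and it agrees with $\lambda$ on $E$ by the definition of the Frobenius.

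Hence $x\mapsto\lambda(x)-\eta(x_\Sg)$ is a character of $H/E$. As $\Q/\Z$ is divisible, it extends to a character of finite order of the id\`ele class group. Class field theory turns this into the required $\chi$.
\end{proof}

In case (FF), the degree of the constant field is multiplied by at most $m$ in each of the extensions $k(\mu_m)/k$ and $M/k(\mu_m)$. So by Theorem \ref{cheb} and \eqref{size}, we can choose $\sg$ with
\begin{equation}\label{small}
\textup{(GRH)}\qquad\log\N\sg\ll n_k(1+|R|)\log2m+\pi'(R)+\delta_\F m^2 .
\end{equation}

\subsection{The field $L$}

\begin{prop}\label{L}
Take $P,n_i,d_{i,j},N$ as in Theorem \ref{main}, and let $T\supset P$ be a finite set of finite places. In case \textup{(FF)}, suppose that $N$ is prime to $r$ and that $T\setminus P$ contains two places of coprime degrees. There is a finite extension $L/\QQ$, totally real in case \textup{(NF)}, in which the places of $T\setminus P$ split completely, such that
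\begin{equation}\label{count}
\Phi_{\pg_i,\N\pg_i^{d_{i,j}}}(L)=\frac{n_L}{n_id_{i,j}}\qquad\text{for all }i,j,
\end{equation}
and
$$\textup{(GRH)}\qquad g_L^*/n_L\ll B:=(1+|T|)\log2N+\pi'(T)+\delta_\F N^2 .$$
\end{prop}

\begin{proof}
Apply Proposition \ref{char} over $\QQ$ with $R=T$, $m=N$ and all $z_w=0$. The character cuts out a tame cyclic extension $k/\QQ$, ramified at no place other than some $\sg_0$, in which $T$ splits completely. Its degree is a multiple of $e$, and so of $N$.

Divide the $n_k$ places of $k$ above $\pg_i$ into $n_i$ classes of equal size, and put $z_w=1/d_{i,j}$ on the $j$-th class. Put $z_w=0$ at the other places above $R=T\cup\{\sg_0\}$. Apply Proposition \ref{char} over $k$ with $m=N$, and let $L/k$ be the cyclic extension cut out by the character. A place in the $j$-th class lies under $[L:k]/d_{i,j}$ places of $L$, each of norm $\N\pg_i^{d_{i,j}}$. This gives \eqref{count}.

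In case (NF), both $k$ and $L$ are totally real. In case (FF), both have constant field $\F_r$, since two places of coprime degrees split completely in them.

Under (GRH), \eqref{small} gives first $\log\N\sg_0\ll B$, so that $\pi'(R)\ll B$. It then gives $\log\N\Sg\ll n_kB$ for the place $\Sg$ used in the second step. By \eqref{genus},
$$\frac{g_L^*}{n_L}\le\frac{\log\N\sg_0}2+\frac{\log\N\Sg}{2n_k}\ll B.\qedhere$$
\end{proof}

\section{Construction of an infinite global field with controlled support}\label{sec:tower}

In case (NF), put $\ell=3$. In case (FF), let $\ell$ be an odd prime factor of $r^2+1$. One exists because $r^2+1\ge5$ is not divisible by $4$, and $r$ then has order $4$ modulo $\ell$. In both cases $\ell$ is odd and different from the characteristic, $\mu_\ell\not\subset\QQ$, and $\log2\ell\ll1$.

Let $T$ and $I$ be disjoint finite sets of finite places of $\QQ$. In case (NF), let $\og$ be the real place. In case (FF), we assume that $T$ contains a place $\og$ of degree prime to $\ell$. Denote by $\QQ_S^T$ the maximal pro-$\ell$ extension of $\QQ$ which is unramified outside $S$ and in which $T\cup\{\og\}$ splits completely.

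\begin{prop}\label{tower}
There is a finite set $S$ of places outside $T$, of norms congruent to $1$ modulo $\ell$, such that $\QQ_S^T/\QQ$ is infinite and has infinite decomposition group at every place of $I$. Moreover,
$$\textup{(GRH)}\qquad\pi(S)\ll D:=(1+|T|)\big(1+|T|+\pi'(T)\big)+|I|+\pi'(I).$$
\end{prop}

The proof takes up the rest of this section.

\subsection{Elements of infinite order}

\begin{lemma}\label{words}
Let $F$ be the free pro-$\ell$ group on $x_1,x_2,y_1,\dots,y_d$. For each pair $(i,j)$, take one element of the form
$$\sigma\tau\sigma^{-1}\tau^{-q},\qquad q\equiv1\ (\mathrm{mod}\ \ell),\qquad\{\sigma,\tau\}\equiv\{x_i,y_j\}\ (\mathrm{mod}\ \Fr(F)).$$
Let $\Gamma$ be the quotient of $F$ by these $2d$ relations. Then every element of $F\setminus\Fr(F)$ has infinite order in $\Gamma$.
\end{lemma}

\begin{proof}
Map $F$ to the units of $\Lambda=\F_\ell\langle\!\langle X_1,X_2,Y_1,\dots,Y_d\rangle\!\rangle$ by $x_i\mapsto1+X_i$ and $y_j\mapsto1+Y_j$. The linear part of the image of an element records its class modulo $\Fr(F)$. An $\ell$-th power is $1$ up to terms of degree at least $\ell\ge3$. So, with the right sign, the relation indexed by $(i,j)$ gives a series
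$$W_{ij}=\pm(\sigma\tau-\tau^q\sigma)=X_iY_j-Y_jX_i+(\text{terms of degree}\ge3).$$
Let $J$ be the closed two-sided ideal generated by the $W_{ij}$. The map $F\to(\Lambda/J)^\times$ factors through $\Gamma$.

Order words by length, and words of equal length lexicographically, with the $X$'s before the $Y$'s. The least word of a product of series is the product of their least words, and the least word of $W_{ij}$ is $X_iY_j$.

In any word $w$, the occurrences of factors of the form $X_iY_j$ are disjoint. Let $\theta(w)$ be obtained by replacing each of them by $W_{ij}$. Then $\theta(w)=w+(\text{greater words})$. Hence $\theta$ extends to a linear homeomorphism of $\Lambda$ which preserves least words. Moreover,
$$\theta(u\,X_iY_j\,v)=\theta(u)\,W_{ij}\,\theta(v)$$
for all words $u,v$, and so for all $u,v\in\Lambda$. As $\theta$ is onto, it maps the closed ideal generated by the $X_iY_j$ onto $J$. Therefore the least word of every nonzero element of $J$ contains a factor $X_iY_j$.

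If $\xi\in F\setminus\Fr(F)$, the least word of $\xi-1$ is a letter $Z$. The least word of $\xi^{\ell^a}-1=(\xi-1)^{\ell^a}$ is then $Z^{\ell^a}$, which has no such factor. So $\xi^{\ell^a}\ne1$ in $\Gamma$ for every $a\ge0$.
\end{proof}

\subsection{Choice of the ramified places}

Put $\GG=\Gal(\QQ^{\mathrm{sep}}/\QQ)$. The natural map from $\QQ_\og^\times\times\prod_{v\ne\og}U_v$ to the id\`ele class group has kernel $\{\pm1\}$ and trivial cokernel in case (NF). In case (FF) it has kernel $\F_r^\times$ and cokernel $\Z/(\deg\og)\Z$. These groups have order prime to $\ell$, so class field theory gives an isomorphism
\begin{equation}\label{cft}
\Hom(\GG,\F_\ell)\simeq\Hom(\QQ_\og^\times,\F_\ell)\oplus\bigoplus_{v\ne\og}\Hom(U_v,\F_\ell).
\end{equation}

For $\sg\ne\og$ with $\N\sg\equiv1\pmod\ell$, the symbol $\chi_\sg$ will denote a character $\GG\to\F_\ell$ which is ramified exactly at $\sg$ and trivial at $\og$. By \eqref{cft} it is unique up to a scalar, which is fixed when $\sg$ is chosen.

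\begin{lemma}\label{next}
Let $R\supset T$ be a finite set of finite places, and suppose that $\chi_{\sg'}$ is given for each $\sg'$ in a subset $S'\subset R\setminus T$. There are a place $\sg\notin R$ with $\N\sg\equiv1\pmod\ell$ and a character $\chi_\sg$ such that
$$\chi_\sg(v)\quad(v\in R\setminus\{\og\})\qquad\text{and}\qquad\chi_{\sg'}(\sg)\quad(\sg'\in S')$$
take any prescribed values in $\F_\ell$. Under \textup{(GRH)} one can take $\log\N\sg\ll1+|R|+\pi'(R)$.
\end{lemma}

\begin{proof}
Identify $\F_\ell$ with $\frac1\ell\Z/\Z$. Take $M$ and $\varphi$ from Proposition \ref{char}, with $k=\QQ$, $m=\ell$, the prescribed values as the $z_v$, and $z_\og=0$ in case (FF). Let $A$ be the field cut out by the $\chi_{\sg'}$. These characters identify $\Gal(A/\QQ)$ with $\F_\ell^{S'}$.

The group $\Gal(M/\QQ)$ has no quotient of order $\ell$. Indeed, its abelian subgroup $\Gal(M/\QQ(\mu_\ell))$ has index prime to $\ell$, and conjugation acts on this subgroup through the cyclotomic character, which is nontrivial modulo $\ell$. Hence
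$$\Gal(MA/\QQ)=\Gal(M/\QQ)\times\F_\ell^{S'}.$$
Choose $\sg\notin R^+$ whose Frobenius has first component $\varphi$ and the prescribed second component. Let $\chi_\sg$ be the $\ell$-primary part of the character given by Proposition \ref{char}. It has ramification index $\ell$ at $\sg$, and it has order exactly $\ell$ because, by \eqref{cft}, no unramified character of order $\ell$ is trivial at $\og$.

In case (FF), $[MA:\QQ]$ is $4$ times a power of $\ell$. Every cyclic subextension of degree $\ell$ lies in $A$, so it is split at $\og$ and is not a constant field extension. Thus $\kappa=4$ for $MA$. In both cases the bound now follows from Theorem \ref{cheb} and \eqref{size}.
\end{proof}

Write $T\setminus\{\og\}=\{\tg_1,\dots,\tg_\nu\}$. We choose $2\nu+4$ places
$$S=\{\cg_1,\cg_2,\cg_3,\cg_4,\ \ag_1,\dots,\ag_\nu,\ \bg_1,\dots,\bg_\nu\}$$
and their characters, subject to the following conditions. For $\sg\in S$ and $v\in(S\cup T)\setminus\{\sg\}$, we require $\chi_\sg(v)=0$, with the exceptions
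\begin{equation}\label{link}
\begin{aligned}
&\chi_{\ag_j}(\tg_j)=1,\quad\chi_{\bg_j}(\tg_j)=-1,\quad\chi_{\cg_1}(\ag_j)=\chi_{\cg_3}(\bg_j)=1&&(1\le j\le\nu),\\
&\chi_{\cg_2}(\cg_1)=\chi_{\cg_3}(\cg_2)=\chi_{\cg_4}(\cg_3)=\chi_{\cg_1}(\cg_4)=1.
\end{aligned}
\end{equation}
We also require that $\cg_1\notin I$ and $\chi_{\cg_1}(v)=1$ for all $v\in I$.

Lemma \ref{next} allows us to make these choices one at a time. We first choose $\cg_1$, with $R=T\cup I$ and $S'=\emptyset$. Afterwards $S'$ is the set of places already chosen, and $R=T\cup S'$. The later places need not avoid $I$.

Under (GRH), we get $\log\N\cg_1\ll D$, and each later place $\sg$ satisfies $\log\N\sg\ll1+|T|+\pi'(T)+\pi'(S)$. Summing, and using $\pi'(S)\ll\sqrt{\pi(S)}$, we find
$$\pi(S)\ll D+(1+|T|)\,\pi'(S)\ll D+\sqrt{D\,\pi(S)} .$$
Therefore $\pi(S)\ll D$.

\subsection{The Galois group}

Let $G=\Gal(\QQ_S^T/\QQ)$. By \eqref{cft}, $\Hom(G,\F_\ell)$ consists of the linear combinations of the $\chi_\sg$, $\sg\in S$, that vanish at every $\tg_j$. By \eqref{link}, it has the basis
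$$\chi_{\cg_1},\ \ \chi_{\cg_3},\ \ \chi_{\ag_1}+\chi_{\bg_1},\ \dots,\ \chi_{\ag_\nu}+\chi_{\bg_\nu},\ \ \chi_{\cg_2},\ \ \chi_{\cg_4}.$$
Let $F$ be the free pro-$\ell$ group on $x_1,x_2,y_1,\dots,y_{\nu+2}$. Send these generators, in this order, to lifts in $G$ of the dual basis. The resulting surjection $F\to G$ is an isomorphism on Frattini quotients.

For $\sg\in S$, the maximal pro-$\ell$ quotient of the local Galois group is generated by a Frobenius lift $\sigma_\sg$ and a generator $\tau_\sg$ of inertia, with the single relation $\sigma_\sg\tau_\sg\sigma_\sg^{-1}=\tau_\sg^{\N\sg}$. Normalize them so that $\chi_\sg(\tau_\sg)=1$ and $\chi_\sg(\sigma_\sg)=0$. Lift their images in $G$ to $F$, keeping the same names. By \eqref{link}, their classes modulo $\Fr(F)$ are as follows.
$$
\begin{array}{c|cccccc}
\sg&\ag_j&\bg_j&\cg_1&\cg_2&\cg_3&\cg_4\\ \hline
\tau_\sg&y_j&y_j&x_1&y_{\nu+1}&x_2&y_{\nu+2}\\
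\sigma_\sg&x_1&x_2&y_{\nu+1}&x_2&y_{\nu+2}&x_1
\end{array}
$$
Each pair $\{x_i,y_j\}$ occurs exactly once. So Lemma \ref{words} applies to the quotient $\Gamma$ of $F$ by the relations $\sigma_\sg\tau_\sg\sigma_\sg^{-1}\tau_\sg^{-\N\sg}$, $\sg\in S$.

\begin{lemma}\label{pres}
The surjection $\Gamma\to G$ is an isomorphism.
\end{lemma}

\begin{proof}
Suppose not. Then $\Gamma$ has a quotient $\widetilde G$ which is a central extension of $G$ by $\F_\ell$. This extension does not split, because its kernel lies in $\Fr(\widetilde G)$.

On each decomposition group $\GG_v$, the projection $\GG\to G$ has a lift $\rho_v:\GG_v\to\widetilde G$. For $v\in T\cup\{\og\}$ we take the trivial lift, and for the other $v\notin S$ an unramified one. For $v\in S$ a lift exists because the local relation holds in $\Gamma$. The obstruction in $H^2(\GG,\F_\ell)$ to a global lift is therefore locally trivial. Restriction embeds this group in the Brauer group of $\QQ(\mu_\ell)$, so the obstruction vanishes by the Albert--Brauer--Hasse--Noether theorem. Let $\rho:\GG\to\widetilde G$ be a global lift.

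On $\GG_v$ we have $\rho=\psi_v\rho_v$ for a character $\psi_v:\GG_v\to\F_\ell$. Almost all $\psi_v$ are unramified, as one sees in a finite quotient of $\widetilde G$ into which $\F_\ell$ injects. By \eqref{cft}, some $\psi:\GG\to\F_\ell$ agrees with $\psi_\og$ on $\GG_\og$, and with every $\psi_v$ on inertia. Adding multiples of the $\chi_{\ag_j}$, we can make it agree with $\psi_{\tg_j}$ on all of $\GG_{\tg_j}$ for each $j$. This changes nothing at $\og$, or on inertia outside $S$.

Now $\psi^{-1}\rho$ is unramified outside $S$ and trivial at $T\cup\{\og\}$. It therefore factors through $G$ and splits the extension, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tower}]
By Lemmas \ref{words} and \ref{pres}, every element of $G\setminus\Fr(G)$ has infinite order. In particular $G$ is infinite. For $v\in I$, the character $\chi_{\cg_1}$ of $G$ is nontrivial at $v$. So the decomposition group at $v$ is not contained in $\Fr(G)$, and is infinite. The bound for $\pi(S)$ was proved above.
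\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

In case (NF), put $T=P$. In case (FF), there are two consecutive positive integers, at most $2(|P|+|I|+1)$, neither of which is the degree of a place in $P\cup I$. Form $T$ by adding to $P$ one place of each of these degrees. One of the two degrees is prime to $\ell$, and this provides $\og$. In both cases $T$ depends only on $P$ and $I$, and
\begin{equation}\label{T}
|T|\le|P|+2,\qquad\pi'(T)\ll1+\pi'(P)+\log^+|I| .
\end{equation}
Take $S$ from Proposition \ref{tower}.

Except in case (FF) with $\gcd(N,r)>1$, take $L$ from Proposition \ref{L}. In case (FF), the two added places then split completely in $L\QQ_S^T$, so this field has constant field $\F_r$.

In the remaining case no estimate for $L$ is needed. Fix a place $\qg\notin P$ of odd degree. By weak approximation and Krasner's lemma, there is a monic separable polynomial of degree $N$ which is Eisenstein at $\qg$ and which defines, at each $\pg_i$, a product of unramified fields with $N/(n_id_{i,j})$ factors of degree $d_{i,j}$ for each $j$. Let $L$ be generated by a root. Then \eqref{count} holds, and $L$ does not depend on $I$. The places of $S$ have degrees divisible by $4$, so $\qg\notin S$. Thus $L\QQ_S^T/\QQ_S^T$ is totally ramified above $\qg$, and again the constant field is $\F_r$.

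Put $\KK=L\QQ_S^T$, and let $K$ run through a tower of finite Galois extensions of $\QQ$ with union $\QQ_S^T$. The genus of $LK$ tends to infinity, by Minkowski's bound in case (NF), and by Weil's bound in case (FF) since $\og$ splits completely in $K$. The extension $LK/L$ is tame and unramified outside $S_L$, and $\pi(S_L)\le n_L\pi(S)$. So \eqref{genus} gives
\begin{equation}\label{phi}
\frac1{\phi_\infty}\le\frac{g_L^*}{n_L}+\frac{\pi(S)}2,
\end{equation}
and in particular $\phi_\infty>0$.

For $v\in I$, the local degree $d_v(K)$ of $K/\QQ$ at $v$ tends to infinity. The field $LK$ has at most $n_{LK}/d_v(K)$ places above $v$, and (1) follows. The places of $P_L$ split completely in $LK/L$, so \eqref{count} holds with $LK$ in place of $L$, which gives (2). In case (NF), $LK$ is totally real, which gives (3).

Keeping only the terms given by (2) and (3) in the deficiency, we obtain
$$\delta(\KK)\le1-h_0\,\phi_\infty,\qquad h_0=\sum_{i=1}^n\frac{\log\N\pg_i}{n_i}\sum_{j=1}^{n_i}\frac1{\N\pg_i^{\alpha d_{i,j}}-1}+\delta_\Q\,\beta .$$
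Under (GRH), the number $h$ in the theorem satisfies $h\le2h_0$. Without (GRH), we put $h=2h_0$. By \eqref{phi}, it remains to find $f$ and $g$ with
$$2g_L^*/n_L+\pi(S)\le f(P,N)+g(P,I).$$

Under (GRH), Proposition \ref{tower}, \eqref{T} and the inequality $|P|\log^+|I|\ll|P|^2+|I|$ give
$$\pi(S)\ll g_0:=|P|\big(|P|+\pi'(P)\big)+|I|+\pi'(I)+1 .$$
When Proposition \ref{L} applies, it gives in the same way
$$g_L^*/n_L\ll f_0+g_0,\qquad f_0:=(1+|P|)\log N+\pi'(P)+\delta_\F N^2 .$$
We then take for $f$ and $g$ suitable absolute multiples of $f_0$ and $g_0$.

In the other situations, namely (NF) without (GRH), and (FF) with $\gcd(N,r)>1$, the field $L$ does not depend on $I$. We take $g=\pi(S)$, and for $f$ the maximum of $2g_L/n_L$ over the finitely many data $(n_i,d_{i,j})$ with the given $P$ and $N$. This completes the proof. \qed

\section{Two special cases}\label{sec:ex}

Here $\QQ=\Q$ and $I=\emptyset$, we assume (GRH), and $c>0$ denotes an effective absolute constant.

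\subsection{The case $N=1$}

Let $P$ consist of the first $n\ge2$ primes, with all $n_i=d_{i,1}=1$. Chebyshev's estimates give $h\gg\sqrt{n\log n}$ and $f+g\ll n^2$. We recover the bound $\delta\le1-c\,n^{-3/2}\sqrt{\log n}$ of \cite[\S5.1]{Le2}. The tower $\Q_S^P$ is ramified at $2n+4$ primes.

\subsection{One prime and $n$ degrees}

Let $P=\{p\}$, with degrees $1,\dots,n$. Then $N=n\lcm(1,\dots,n)$, so $\log N\ll n$. We obtain a totally real infinite number field with $\phi_{p^j}=\phi_\R/(jn)>0$ for $1\le j\le n$ and
$$\delta\le1-\frac{c}{n+\log^+\log p}.$$
The corresponding denominator in \cite[\S5.2]{Le2} is exponential in $n/\log n$.

\begin{thebibliography}{HMR}

\bibitem[An]{An} D.~Anick, \emph{Non-commutative graded algebras and their Hilbert series}, J. Algebra \textbf{78} (1982), 120--140.

\bibitem[Be]{Be} G.~Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978), 178--218.

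\bibitem[DV]{DV} V.~Drinfeld and S.~Vl\u adu\c t, \emph{Number of points of an algebraic curve}, Funct. Anal. Appl. \textbf{17} (1983), 53--54.

\bibitem[Ef]{Ef} I.~Efrat, \emph{Mild pro-$p$ groups and ordered monoids}, arXiv:2604.25789.

\bibitem[FHL]{FHL} J.~Feuerpfeil, O.~Hamza and D.~Lim, \emph{Tame Galois groups, linking numbers and mildness}, arXiv:2606.01083.

\bibitem[Fo]{Fo} P.~Forr\'e, \emph{Strongly free sequences and pro-$p$-groups of cohomological dimension $2$}, J. reine angew. Math. \textbf{658} (2011), 173--192.

\bibitem[FJ]{FJ} M.~Fried and M.~Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem[Gr]{Gr} G.~Gras, \emph{Class Field Theory: From Theory to Practice}, Springer, 2003.

\bibitem[HMR]{HMR} F.~Hajir, C.~Maire and R.~Ramakrishna, \emph{Cutting towers of number fields}, arXiv:1901.04354.

\bibitem[HM]{HM} O.~Hamza and C.~Maire, \emph{A note on asymptotically good extensions in which infinitely many primes split completely}, arXiv:2002.10741.

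\bibitem[Ih]{Ih} Y.~Ihara, \emph{How many primes decompose completely in an infinite unramified Galois extension of a global field?}, J. Math. Soc. Japan \textbf{35} (1983), 693--709.

\bibitem[Ko]{Ko} H.~Koch, \emph{Galois Theory of $p$-Extensions}, Springer, 2002.

\bibitem[La]{La} J.~Labute, \emph{Mild pro-$p$-groups and Galois groups of $p$-extensions of $\Q$}, J. reine angew. Math. \textbf{596} (2006), 155--182.

\bibitem[Le1]{Le1} P.~Lebacque, \emph{On Tsfasman--Vl\u adu\c t invariants of infinite global fields}, arXiv:0801.0972.

\bibitem[Le2]{Le2} P.~Lebacque, \emph{Quelques r\'esultats effectifs concernant les invariants de Tsfasman-Vl\u adu\c t}, arXiv:0903.3027.

\bibitem[Sc]{Sc} A.~Schmidt, \emph{\"Uber Pro-$p$-Fundamentalgruppen markierter arithmetischer Kurven}, J. reine angew. Math. \textbf{640} (2010), 203--235.

\bibitem[Se1]{Se1} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

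\bibitem[Se2]{Se2} J.-P.~Serre, \emph{Topics in Galois Theory}, Jones and Bartlett, 1992.

\bibitem[TV]{TV} M.~Tsfasman and S.~Vl\u adu\c t, \emph{Infinite global fields and the generalized Brauer--Siegel theorem}, Mosc. Math. J. \textbf{2} (2002), 329--402.

\bibitem[Wa]{Wa} Song Wang, \emph{Grunwald--Wang theorem, an effective version}, arXiv:1401.0389.

\end{thebibliography}

\end{document}
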